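# Logarithmic fluctuations at the critical point of the percolation cone in the first passage percolation model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let the edges of ${\bf Z}^2$ carry independent passage times with a common distribution $F$ having all moments. Suppose that the smallest passage time is $1$ and that $F(1)$ equals the critical probability $\vec p_c$ of oriented percolation. The flat segment of the limit shape is then a single point on the diagonal. This direction is missed both by the known bounded-variance results and by the known logarithmic lower bounds.

We study $X_n=T({\bf 0},(n,n))-2n$. If $F$ has a gap above $1$, we show that the mean and the variance of $X_n$ are of order $\log n$ and that $X_n$ obeys a Gaussian central limit theorem. For general $F$, put $a_k=F^{-1}(\vec p_c+(1-\vec p_c)2^{-k})-1$. We show that the mean is of order $\sum_{k\le \log_2 n}a_k$, and that $X_n$ is tight exactly when $\sum a_k<\infty$. Under a regularity condition on $(a_k)$, the variance is of order $\sum_{k\le\log_2 n}a_k^2$, the central limit theorem holds whenever this sum diverges, and optimal paths have the width of a critical oriented cluster.

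## 1. Introduction of the model and results.

In the model of Hammersley and Welsh (1965), the nearest-neighbor edges of ${\bf Z}^2$ receive independent passage times $t(e)$ with a common distribution $F$. The time $T(\gamma)$ of a path is the sum of the times of its edges. We write $T(u,v)$ for the least time of a path from $u$ to $v$, and call a path attaining it *optimal*. We assume throughout that
$$\inf{\rm supp}(F)=1\quad\text{and}\quad {\bf E}\,t(e)^r<\infty\ \text{ for all } r\ge1.\tag{1.1}$$
The letters $c,C$ denote positive constants that do not depend on $n$ or on the scale under consideration. We write $f\asymp g$ if $cg\le f\le Cg$ for all large $n$.

Call an edge *open* if $t(e)=1$ and *closed* otherwise. The behavior of $T$ depends on how $F(1)$ compares with the critical probability $\vec p_c$ of oriented bond percolation.

If $F(1)<\vec p_c$, Newman and Piza (1995) proved that the variance of the passage time to distance $n$ is at least $c\log n$ in every direction.

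If $\vec p_c<F(1)<1$, the limit shape has a flat segment, found by Durrett and Liggett (1981) and located by Marchand (2002). The directions of this segment form the *percolation cone*. In the cone the variance is bounded (Newman and Piza (1995), Zhang (2008)), and Zhang (2007) determined the transversal fluctuations of optimal paths there. Outside the cone, Auffinger and Damron (2013) proved the lower bound $c\log n$ under an exponential moment condition.

The remaining case is
$$F(1)=\vec p_c.\tag{1.2}$$
Now the cone is reduced to the diagonal. The theorem of Auffinger and Damron still covers all directions other than the diagonals. On the diagonal, set
$$X_n=T({\bf 0},(n,n))-2n\ge 0.$$
Marchand's theorem gives $X_n=o(n)$. The general estimates of Alexander (1997) and of Damron, Hanson and Sosoe (2015) give ${\bf E}X_n\le C\sqrt n\log n$ (under an exponential moment condition) and ${\rm Var}(X_n)\le Cn/\log n$. They do not decide whether the variance diverges. We know of no earlier determination of the order of the mean or the variance, or of a limit law. The recent regularity theorems for the planar shape (OpenAI (2026)) concern distributions without atoms and do not apply here.

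The answer depends on the behavior of $F$ just above $1$. With $F^{-1}(q)=\inf\{s:F(s)\ge q\}$, let
$$q_k=\vec p_c+(1-\vec p_c)2^{-k},\qquad a_k=F^{-1}(q_k)-1\qquad(k\ge1).$$
The sequence $(a_k)$ is positive and nonincreasing.

**Theorem 1.** *If $F$ satisfies (1.1) and (1.2), then for every $r\ge1$,*
$$\|X_n\|_r\asymp\sum_{k\le\log_2n}a_k.\tag{1.3}$$
*If $\sum a_k<\infty$, all moments of $X_n$ are therefore bounded. If $\sum a_k=\infty$, then $X_n\to\infty$ almost surely.*

For the fluctuations we need $(a_k)$ to have no abrupt drops. We assume that, for some $\beta\in[0,1)$,
$$a_l\ge c\,(k/l)^\beta a_k\quad\text{for all }k\le l.\tag{1.4}$$

**Theorem 2.** *If $F$ satisfies (1.1), (1.2) and (1.4), then*
$${\rm Var}(X_n)\asymp\sum_{k\le\log_2n}a_k^2.\tag{1.5}$$
*If moreover $\sum a_k^2=\infty$, then $(X_n-{\bf E}X_n)/\sqrt{{\rm Var}(X_n)}$ converges in distribution to a standard normal variable.*

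When $F$ has a gap above $1$, the $a_k$ decrease to a positive limit and (1.4) holds with $\beta=0$. This covers all two-valued and all integer-valued passage times.

**Corollary.** *If (1.1) holds and $F(1)=F(1+\delta)=\vec p_c$ for some $\delta>0$, then ${\bf E}X_n\asymp{\rm Var}(X_n)\asymp\log n$, and $T({\bf 0},(n,n))$ satisfies the central limit theorem.*

**Remark 1.** If instead $F(1+s)-\vec p_c\ge s^C$ for small $s$, Theorem 1 shows that the variance is bounded. Between the two cases lie the distributions with $a_k\asymp k^{-\beta}$. For $\beta\le1/2$ they have Gaussian fluctuations. For $1/2<\beta<1$ the mean of $X_n$ diverges while its variance stays bounded. We do not determine the variance when $\sum a_k=\infty$ and (1.4) fails.

**Remark 2.** There is a different critical model, with $F(0)=1/2$, in which the time constant vanishes. For it, the order $\log n$ of the mean is due to Chayes, Chayes and Durrett (1986), the central limit theorem to Kesten and Zhang (1997), the dependence on $F$ to Zhang (1999), and criteria in terms of quantiles to Damron, Lam and Wang (2017). The statements of Theorems 1 and 2 are modelled on these results. The fluctuation results there rest on open circuits around the origin, which have no oriented counterpart.

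To describe optimal paths, we recall some facts on oriented percolation (see Durrett (1984) for background). The map $(x_1,x_2)\mapsto(x_1-x_2,x_1+x_2)$ takes ${\bf Z}^2$ to
$${\cal L}=\{(x,y)\in{\bf Z}^2:x+y\text{ is even}\},$$
and takes $(n,n)$ to $(0,2n)$. We call $y$ the *level*. Every step changes each coordinate by $\pm1$. A path is *oriented* if all its steps go up, and it is *open* if it is oriented and all its edges are open.

Rectangles will have integer corners and sides parallel to the axes. An *upward crossing* of a rectangle is a path inside it from the bottom side to the top side. *Rightward* and *leftward crossings* are defined similarly. Let $P^\uparrow(a,b)$ and $P^\rightarrow(a,b)$ be the probabilities that $[0,a]\times[0,b]$ has an open upward crossing and an open rightward crossing.

**Theorem A** (Duminil-Copin, Tassion and Teixeira (2018)). *Suppose that edges are open with probability $\vec p_c$. There are integers $w_m$ and constants $c_0,\epsilon_0\in(0,1)$ such that, for all large $m$,*
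$$c_0\le P^\rightarrow(3w_m,m)\le P^\rightarrow(w_m,3m)\le1-c_0,$$
$$c_0\le P^\uparrow(w_m,3m)\le P^\uparrow(3w_m,m)\le1-c_0,$$
*and the probability that an open path of $m$ steps starts at the origin is at most $Cm^{-\epsilon_0}$.*

The same authors show that $w_m$ is the typical width of a critical cluster of height $m$, and that $cm^{2/5}\le w_m\le m^{1-c}$. For a path $\Gamma$, let $h(\Gamma)$ be the largest value of $|x|$ on it. Up to a factor $\sqrt2$, this is its largest distance from the diagonal.

**Theorem 3.** *Assume (1.1), (1.2) and (1.4). For each $\eta>0$ there is $L$ such that, for all large $n$, with probability at least $1-\eta$ every optimal path $\Gamma$ from ${\bf 0}$ to $(n,n)$ satisfies*
$$w_{2n}/L\le h(\Gamma)\le Lw_{2n}.\tag{1.6}$$

**Remark 3.** Our upper bounds only attach oriented paths to pieces of optimal paths, and our lower bounds hold for all paths. Hence the three theorems hold, with the same proofs, when only oriented paths are allowed. After subtracting $1$ from each passage time, this is the critical directed model studied by Zhang (2009). Logarithmic lower bounds on the mean are the easy part of the problem, and we claim no priority for them.

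Our starting point is the device behind Theorems 2 and 3 of Zhang (2007). An open path costs nothing beyond its height, so an optimal path that meets it can be switched onto it for free, and planarity forces such meetings. Zhang takes these paths from the right edge of a supercritical cluster.

At $\vec p_c$ there is no infinite open path, and we use instead one cheap path at each scale. Two further arguments are needed. Lemma 5 bounds the cost of these paths by a noise sensitivity estimate, in place of near-critical theory. Lemmas 7 and 8 deal with optimal paths that avoid them by going around the side.

## 2. Proof of Theorem 1.

We work on ${\cal L}$ and write $p=\vec p_c$. The *cost* of a path $\gamma$ from level $y$ to level $y'$ is
$$\tau(\gamma)=T(\gamma)-(y'-y)=\sum_{e\in\gamma}(t(e)-1)+2\,\#\{\text{downward steps of }\gamma\}.\tag{2.1}$$
Each step contributes a nonnegative amount. Let $\tau(A,B)$ be the least cost of a path from $A$ to $B$, so that $X_n=\tau({\bf 0},(0,2n))$. A *defect* is a step that goes down or uses a closed edge. The paths without defects are exactly the open paths.

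We realize $t(e)=F^{-1}(U_e)$ with independent uniform variables $U_e$. Thus $e$ is open exactly when $U_e\le p$.

By planarity, every upward crossing of a rectangle shares a site with every sideways crossing. This gives the basic switching rule.

**Lemma 1.** *Let $\gamma,\gamma'$ be upward crossings of a rectangle, and let $\eta^+,\eta^-$ be a rightward and a leftward crossing of it. Then either $\gamma$ and $\gamma'$ share a site, or a subpath of $\eta^+$ or $\eta^-$ leads from a site of $\gamma$ to a site of $\gamma'$.*

**Proof.** Stop $\eta^+$ and $\eta^-$ at their first visits to $\gamma'$. Together with $\gamma'$, the stopped paths connect the left side to the right side. So one of these three paths meets $\gamma$. $\Box$

We call the shared site or the subpath a *link* from $\gamma$ to $\gamma'$.

Lemmas 2–4 extend Theorem A to rectangles of any shape. They follow the methods of Duminil-Copin, Tassion and Teixeira (2018), and we include the proofs for completeness.

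For large even $m$, let $w(m)$ be $w_m$ rounded up to an even integer. Since $P^\uparrow(w_m,3m)\ge c_0$, we have $w_m\to\infty$, and so $2w(m)\le3w_m$. A rectangle with even corners is *tall* if its size is $w(m)\times2m$, and *wide* if its size is $2w(m)\times m$. By Theorem A and reflection:

- a tall box has an open upward crossing with probability at least $c_0$, and an open crossing in a given sideways direction with probability at most $1-c_0$;
- a wide box has an open crossing in a given sideways direction with probability at least $c_0$, and an open upward crossing with probability at most $1-c_0$.

**Lemma 2.** *Let $m$ be large and even, and let $w=w(m)$. For each integer $i\ge1$, each of the following events has probability at least $c(i)>0$.*

(a) *$[0,w]\times[0,im]$ has an open upward crossing.*

(b) *$[0,(i+1)w]\times[0,im]$ has an open rightward crossing.*

(c) *Every open path in $[0,iw]\times[0,im]$ has width less than $2w$ and height less than $2m$.*

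**Proof.** In each case we apply the Harris–FKG inequality to a bounded number of events.

For (a), require open upward crossings of the tall boxes $[0,w]\times[um,(u+2)m]$, $0\le u<i$. Also require open crossings of their overlaps in both sideways directions. Lemma 1 links each upward crossing to the next.

For (b), require an open rightward crossing $\eta_u$ of $[uw,(u+2)w]\times[um,(u+1)m]$ for $0\le u<i$. For $1\le u<i$, require an open upward crossing of $[uw,(u+1)w]\times[(u-1)m,(u+1)m]$. The latter first meets the part of $\eta_{u-1}$ after its last visit to $\{x=uw\}$. It then meets the part of $\eta_u$ before its first visit to $\{x=(u+1)w\}$. So the crossings can be concatenated.

For (c), divide the plane into cells of size $w\times m$. Among the tall and wide boxes made of two cells and meeting the rectangle, require that no tall box has an open sideways crossing and no wide box has an open upward crossing. An open path spanning a row of cells would, within that row, either cross a column or stay in two adjacent columns. Both are excluded. So every open path in the rectangle has height less than $2m$ and lies in two adjacent rows. It then cannot cross a column, and its width is less than $2w$. $\Box$

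**Lemma 3.** *There are an integer $\kappa\ge1$ and a number $\theta<2$ such that, for large even $m,m'$ and all $i\ge1$,*
$$w(m)\le m,\qquad w(m')\le Cw(m)\ \text{ if }m'\le2m,\qquad w(m')\ge2w(m)\ \text{ if }m'\ge2^\kappa m,\tag{2.2}$$
$$w(2^im)\le C\theta^iw(m).\tag{2.3}$$

**Proof.** A wide box can be crossed sideways by an oriented path, so $w(m)\le m$.

If $m'\le2m$, cut a wide box of scale $m'$ into columns of width $w(m)$. This gives $c_0\le(1-c_0)^{\lfloor2w(m')/w(m)\rfloor}$. If $w(m')<2w(m)$, cut a tall box of scale $m'$ into rows of height $m$. This gives $c_0\le(1-c_0)^{\lfloor2m'/m\rfloor}$. These two inequalities prove (2.2).

Let $w=w(m)$, and let $r_{2m}$ be the rightmost position at level $2m$ reached by an open path from $\{x\le0,\ y=0\}$. We claim that
$${\bf P}[r_{2m}\ge iw]\le(1-c_0)^i,\qquad{\bf P}[r_{2m}\ge w]\ge c,\qquad{\bf P}[r_{2m}\le-w]\ge c.$$
The first event requires sideways crossings of $i$ tall boxes with disjoint edge sets.

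For the second, combine an open rightward crossing of $[-w,2w]\times[0,2m]$, given by Lemma 2(b), with open upward crossings of the first and last thirds of this rectangle.

For the third, apply Lemma 2(c) to $[-3w,3w]\times[0,2m]$. An open path from $\{x\le0,\ y=0\}$ to $\{x>-w,\ y=2m\}$ would have a subpath in this rectangle of width $2w$ or of height $2m$.

Hence $g(m)={\bf E}\,r_{2m}^+$ lies between $cw$ and $Cw$. Restarting from the whole half-line to the left of $(r_{2m},2m)$ shows that $r_{4m}\le r_{2m}+r'_{2m}$, where $r'_{2m}$ is an independent copy of $r_{2m}$. We always have $(a+b)^+\le a^++b^+$, with a gain of $w$ when $a\ge w$ and $b\le-w$. Therefore
$$g(2m)\le2g(m)-c^2w\le\theta g(m)$$
for some $\theta<2$. Iterating gives (2.3). $\Box$

**Lemma 4.** *Fix $L\ge1$. There is $c=c(L)>0$ such that the following holds for large $m=2^k$, with $w=w(m)$, and every rectangle $R$ of width at most $Lw$ and height at most $Lm$.*

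(a) *If $R$ has width at least $w/L$ and height at least $m/L$, it has an open crossing in each of the three directions with probability at least $c$.*

(b) *With probability at least $c$, every open path in $R$ has width less than $w/L$ and height less than $m/L$.*

**Proof.** By Lemma 3, we can fix $i=i(L)$ so that $m'=2^{-i}m$ and $w'=w(m')$ satisfy
$$m'\le\frac m{4L},\qquad w'\le\frac w{4L},\qquad2^iw'\ge4L^2w.$$
In particular, $R$ is covered by a bounded number of cells of size $w'\times m'$. So Lemma 2(a) and (c), at scale $m'$, give the upward crossing and part (b).

Lemma 2(b), with $\lfloor2^i/(2L)\rfloor$ in place of $i$, gives a sideways crossing of a rectangle of height at most $m/(2L)$ and width at least $2Lw$. A suitable even translate of this rectangle runs across $R$. $\Box$

Call an edge *$k$-cheap* if $p<U_e\le q_{3k}$, and put $d_k=\min\{2,a_{3k}\}$. A rectangle as in Lemma 4 has at most $C4^k$ edges, so
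$${\bf P}[R\text{ contains a }k\text{-cheap edge}]\le C2^{-k}.\tag{2.4}$$
If it contains none, each defect in it costs at least $d_k$. This will give our lower bounds. The next lemma gives the upper bounds.

**Lemma 5.** *Let $R$ be as in Lemma 4(a), and let $\zeta$ be the least cost of an oriented crossing of $R$ in a given direction. For each $r\ge1$ there are $\epsilon,C>0$, depending only on $F$, $L$ and $r$, such that*
$$\|\zeta\|_r\le C\left(a_{\lceil\epsilon k\rceil}+2^{-\epsilon k}\right).$$

**Proof.** Let $f$ be the indicator of an open crossing in the given direction. By Lemma 4, ${\bf E}f\ge c_1>0$.

*Counting closed edges.* Let ${\cal E}$ be a set of edges of $R$, each open independently with some fixed probability. Let $\nu$ be the least number of closed edges on an oriented crossing that uses only ${\cal E}$. Then
$${\bf P}[\nu\ge i]\le{\bf P}[\nu\ge1]^i.\tag{2.5}$$
To see this, let $S_u$ be the set of sites reached from the starting side by oriented paths in ${\cal E}$ with at most $u$ closed edges. Suppose $\nu\ge i$ and $0\le u<i$. The edges of ${\cal E}$ leading upward from $S_u$ to its complement are closed, and every oriented crossing in ${\cal E}$ uses one of them. Their upper endpoints lie in $S_{u+1}\setminus S_u$, so these $i$ edge sets are disjoint. Now (2.5) follows from the inequality of van den Berg and Kesten (1985).

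First take ${\cal E}$ to be all edges of $R$, and choose a crossing with $\nu$ closed edges as a function of the open and closed states. Given these states, the times of the closed edges have a fixed law with all moments. So (2.5) gives
$$\|\zeta\|_{2r}\le C.\tag{2.6}$$

Next fix $l\ge1$, take ${\cal E}=\{e\subset R:U_e\le q_l\}$, and put $\phi={\bf E}[f\mid{\cal E}]$. Given ${\cal E}$, its edges are open independently with probability $p/q_l$. Also $\zeta\le a_l\nu$. On $\{\phi\ge c_1/2\}$, (2.5) shows that $\nu$ has a conditional geometric tail. On the complement we use (2.6) and the Cauchy–Schwarz and Chebyshev inequalities. The result is
$$\|\zeta\|_r\le Ca_l+C\,{\rm Var}(\phi)^{1/(2r)}.\tag{2.7}$$

*The variance of $\phi$.* We use the revealment method of Schramm and Steif (2010). Choose uniformly an integer line across $R$, horizontal for an upward crossing and vertical for a sideways one. Explore all open paths in $R$ that start on the line, and all that end on it. Every crossing meets the line, so this exploration determines $f$.

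Let $Q$ be the set of examined edges. An edge at distance $d\ge1$ from the line is examined only if an open path of at least $d$ steps ends at its lower endpoint or starts at its upper endpoint. By Theorem A and time reversal, this has probability at most $Cd^{-\epsilon_0}$. There are at least $w/L$ choices of line, and $w\ge c2^{k/\kappa}$ by (2.2). Averaging over the line gives
$$\delta:=\max_e{\bf P}[e\in Q]\le C2^{-\epsilon_1k},\qquad\epsilon_1=\epsilon_0/\kappa.$$

Let $\chi_e=({\bf 1}\{U_e\le p\}-p)/\sqrt{p(1-p)}$ and $\chi_S=\prod_{e\in S}\chi_e$, and expand $f=\sum_S\hat f(S)\chi_S$. For $i\ge1$ put $f_i=\sum_{|S|=i}\hat f(S)\chi_S$. Let ${\cal G}$ be the $\sigma$-field of the exploration. Given ${\cal G}$, the unexamined edges keep their product law, so
$${\bf E}[f_i^2\mid{\cal G}]\ge{\bf E}[f_i\mid{\cal G}]^2+\sum_{|S|=i,\ S\cap Q=\emptyset}\hat f(S)^2.$$
Taking expectations gives $\|{\bf E}[f_i\mid{\cal G}]\|_2^2\le i\delta\|f_i\|_2^2$. Since $f$ is ${\cal G}$-measurable, $\|f_i\|_2^2={\bf E}[ff_i]\le\|{\bf E}[f_i\mid{\cal G}]\|_2$. Hence $\|f_i\|_2^2\le i\delta$.

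The variables ${\bf E}[\chi_S\mid{\cal E}]$ are orthogonal, with second moments $\rho^{|S|}$, where
$$\rho=\frac{p(1-q_l)}{q_l(1-p)}\le1-2^{-l}.$$
Therefore
$${\rm Var}(\phi)\le\delta\sum_{i\ge1}i\rho^i\le\delta4^l.$$
Choosing $l=\lceil\epsilon_1k/4\rceil$ in (2.7) proves the lemma with $\epsilon=\epsilon_1/(4r)$. $\Box$

For a rectangle $R$, let $H(R)$ be the sum of the least costs of an oriented rightward and an oriented leftward crossing. By Lemma 1, any upward crossing of $R$ can be linked to any other at cost at most $H(R)$.

**Boxes.** Fix an even integer $M\ge2$, and then a large integer $j_0$. For $j\ge1$ put
$$k_j=\kappa(j+j_0),\qquad y_j=2^{k_j},\qquad v_j=w(y_j),\qquad B_j=[-Mv_j,Mv_j]\times[-y_j,y_j].$$
Put also $y_0=0$ and $B_0=\{{\bf 0}\}$. By (2.2), $2v_j\le v_{j+1}\le Cv_j$. We take $j_0$ so large that $y_1\ge M$ and that the lemmas above apply to the rectangles
$$Q_j=[-v_j,v_j]\times[y_{j-1},y_j],\qquad R_j=[-Mv_j,Mv_j]\times[y_{j-1},y_j],$$
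and to those used in the spine below.

Let ${\cal A}_j$ be the set of edges contained in $B_j$ but not in $B_{j-1}$. For $0\le i<l$ define
$$Y(i,l)=\tau(B_i,\partial B_l),$$
and put $Y(i,i)=0$. A path can be started at its last visit to $B_i$ before it first reaches $\partial B_l$, and stopped there. So $Y(i,l)$ depends only on ${\cal A}_{i+1}\cup\dots\cup{\cal A}_l$. Splitting a path at its first visit to $\partial B_j$ gives
$$Y(i,l)\ge Y(i,j)+Y(j,l)\qquad(i\le j\le l).\tag{2.8}$$

**Lemma 6.** *For each $K$ there is $c>0$ such that ${\bf P}[Y(j-1,j)\ge Kd_{k_j}]\ge c$ for all large $j$.*

**Proof.** Take $L=\max\{2M,4K+4\}$. By Lemma 4(b) and (2.4), with probability bounded below, $B_j$ has no $k_j$-cheap edge and every open path in $B_j$ has width less than $v_j/L$ and height less than $y_j/L$.

On this event, and for large $j$, a path in $B_j$ with $u$ defects moves at most $2(u+1)v_j/L$ horizontally and at most $2(u+1)y_j/L$ vertically. To go from $B_{j-1}$ to $\partial B_j$, it must move $v_j$ horizontally or $y_j/2$ vertically. Hence $u\ge L/4-1\ge K$. $\Box$

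**The spine.** Let $\gamma_1$ be a fixed oriented zigzag from the origin to $(0,y_2)$ inside $\{|x|\le1\}$. For $j\ge2$, let $\gamma_j$ be a cheapest oriented upward crossing of $[-v_j,v_j]\times[y_{j-1},y_{j+1}]$.

Both $\gamma_{j-1}$ and $\gamma_j$ cross $Q_j$ upward. Link the first to the second inside $Q_j$. This produces an infinite oriented path $\pi$ from the origin, which we call the *spine*. Let $z_j$ be its site at level $y_j$. Then $z_0={\bf 0}$, and $z_j\in\partial B_j$ for $j\ge1$.

The part of $\pi$ from $z_{j-1}$ to $z_j$ is an upward crossing of $Q_j$. Its cost is at most $D_j$, where
$$D_1=\tau(\gamma_1),\qquad D_j=\tau(\gamma_{j-1})+\tau(\gamma_j)+H(Q_j)\quad(j\ge2).$$
For $j\ge2$, $D_j$ depends only on the edges between levels $y_{j-2}$ and $y_{j+1}$. By Lemma 5, for each $r$ there are $\epsilon$ and $C$ with
$$\|D_j\|_r\le C\bar a_j,\qquad\bar a_j=a_{\lceil\epsilon k_j\rceil}+2^{-\epsilon k_j}.\tag{2.9}$$
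For $j\ge3$, these constants do not depend on $M$ or $j_0$.

**Proof of Theorem 1.** Let $J$ be the largest index with $y_{J+1}\le n$, so that $J\asymp\log n$. Reflection in level $n$, followed by reversal of paths, preserves the law of all costs and exchanges ${\bf 0}$ with $(0,2n)$. We mark the reflected versions of our objects with a prime. The boxes $B_J$ and $B'_J$ are disjoint, so $Y(0,J)$ and $Y'(0,J)$ are independent, and
$$X_n\ge Y(0,J)+Y'(0,J).\tag{2.10}$$

To join the two spines, take a cheapest oriented upward crossing $\gamma^*$ of $[-v_J,v_J]\times[y_J,2n-y_J]$. Link $\pi$ to $\gamma^*$ in $Q_{J+1}$, and link $\gamma^*$ to $\pi'$ in $Q'_{J+1}$. Since $y_{J+1}\le n$, the first link comes before the second. By Lemma 5, after decreasing $\epsilon$ if necessary,
$$\|\tau(z_J,z'_J)\|_r\le C\bar a_J.\tag{2.11}$$

We also use an elementary fact. For a positive nonincreasing sequence $(s_k)$ and fixed $\alpha>0$ and $j_1\ge1$,
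$$\sum_{j=j_1}^Js_{\lceil\alpha k_j\rceil}\asymp\sum_{k\le\log_2n}s_k.\tag{2.12}$$
It follows by grouping the terms in blocks of bounded length and noting that $\sum_{k\le Ki}s_k\le K\sum_{k\le i}s_k$ for integers $K\ge 1$.

Now $X_n\le\sum_{j\le J}(D_j+D'_j)+\tau(z_J,z'_J)$. So (2.9), (2.11) and (2.12) give the upper bound in (1.3).

On the other hand, $X_n\ge\sum_{j\le J}Y(j-1,j)$ by (2.8) and (2.10). The summands are independent. By Lemma 6, for all large $j$ the $j$th summand is at least $d_{k_j}\ge ca_{3k_j}$ with probability at least $c$. With (2.12), this gives the lower bound in (1.3). If $\sum a_k=\infty$, it also shows that $\sum_jY(j-1,j)$ diverges almost surely, and hence $X_n\to\infty$. $\Box$

## 3. Proof of Theorem 2.

We now assume (1.4) and write $b_j=a_{k_j}$. Then
$$\bar a_j\le Cb_j,\qquad d_{k_j}\ge cb_j,\qquad b_l\ge c\,(j/l)^\beta b_j\quad(j\le l).\tag{3.1}$$
For fixed $\epsilon$, these constants do not depend on $M$ or $j_0$.

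The main step is to reverse (2.8) up to an error of size $b_j$. A path that leaves $B_j$ through the top can be linked to the spine. A path that leaves in another way avoids the link, but for large $M$ it pays more on average than the spine does.

Say that a rectangle is *$k$-blocked* in a given direction if it has no $k$-cheap edge and no open crossing in that direction. Every crossing in that direction then costs at least $d_k$.

For $j\ge2$ consider the tall boxes
$$[uv_j,(u+1)v_j]\times[-y_j,y_j],\qquad M/2\le u<M,$$
and their mirror images in $\{x=0\}$. Their edge sets are disjoint and lie in ${\cal A}_j$. Let $N_j$ be $d_{k_j}$ times the number of $u$ for which both the box and its mirror image are $k_j$-blocked in the outward direction. Put $N_1=0$. The variables $N_j$ are independent.

By (2.4), for large $j_0$ each box is blocked with probability at least $c_0/2$. Hence ${\bf E}N_j\ge cMb_j$ for $j\ge2$, with $c$ independent of $M$ and $j_0$. In view of (2.9) and (3.1), we can fix $M$ so large, and then $j_0$, that
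$${\bf E}(D_j-N_j)\le-b_j\qquad(j\ge3).\tag{3.2}$$
From now on constants may depend on $M$ and $j_0$. Put $H_j=H(R_j)$. By Lemma 5, (2.9) and (3.1), for every $r$,
$$\|D_j\|_r+\|H_j\|_r+\|N_j\|_r\le C_rb_j\qquad(j\ge1).\tag{3.3}$$

With the convention $H_0=D_0=0$, define for $l\ge1$ the nonnegative variables
$$Z_l^-=\max_{0\le j\le l}\Big\{H_j+D_j+\sum_{j<u\le l}(D_u-N_u)\Big\},$$
$$Z_l^+=\sup_{j>l}\Big\{H_j+D_j+\sum_{l<u<j}(D_u-N_u)\Big\}.$$

**Lemma 7.** *For $0\le i<l$,*
$$\tau(B_i,z_l)\le Y(i,l)+Z_l^-.\tag{3.4}$$
*For $1\le i<l$,*
$$\tau(z_i,\partial B_l)\le Y(i,l)+Z_i^+.\tag{3.5}$$

**Proof.** Let $\Gamma$ attain $Y(i,l)$. Cut it at its first visits to $\partial B_{i+1},\dots,\partial B_l$ into consecutive pieces $\Gamma_{i+1},\dots,\Gamma_l$. The piece $\Gamma_j$ starts in $B_{j-1}$, stays in $B_j$ and ends on $\partial B_j$. Call $j$ a *top index* if $\Gamma_j$ ends on the top side.

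If $j$ is a top index, then $\Gamma_j$ contains an upward crossing of $R_j$. So does the spine. By Lemma 1, either of them can be linked to the other in $R_j$ at cost at most $H_j$.

If $j$ is not a top index, then $\tau(\Gamma_j)\ge N_j$. This is trivial for $j=1$. For $j\ge2$, a piece that ends on a lateral side crosses all $M/2$ tall boxes on that side outward. A piece that ends on the bottom side has at least $y_j/2$ downward steps, and so costs at least $y_j\ge M\ge N_j$.

To prove (3.4), let $j$ be the largest top index. Follow $\Gamma$ to the link in $R_j$, take the link to the spine, and follow the spine to $z_l$. This discards $\Gamma_{j+1},\dots,\Gamma_l$. The new path costs at most
$$\tau(\Gamma)-\sum_{j<u\le l}N_u+H_j+\sum_{j\le u\le l}D_u\le Y(i,l)+Z_l^-.$$

To prove (3.5), let $j$ be the smallest top index. Follow the spine from $z_i$ to the link in $R_j$, take the link to $\Gamma$, and follow $\Gamma$ to its end. The new path costs at most
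$$\sum_{i<u\le j}D_u+H_j+\tau(\Gamma)-\sum_{i<u<j}N_u\le Y(i,l)+Z_i^+.$$

If there is no top index, use the spine from $z_i$ to $z_l$. Its cost is at most $\tau(\Gamma)+\sum_{i<u\le l}(D_u-N_u)$, which satisfies both bounds. $\Box$

**Lemma 8.** *For all $l\ge1$, $\|Z_l^-\|_4+\|Z_l^+\|_4\le Cb_l$.*

**Proof.** Each term in the definition of $Z_l^-$ or $Z_l^+$ has the form
$$G=H_j+D_j+\sum_{u\in I}(D_u-N_u).$$
Here $I$ is an interval of $d\ge0$ indices with $l$ or $l+1$ at one end, and $j$ is adjacent to the other end. In each of the two definitions there is at most one term for each $d$. The term with $d=0$ is covered by (3.3).

Let $d\ge1$ and $\sigma=\sum_{u\in I}b_u$. Let $b$ be the largest $b_u$ over the positive indices $u\in I\cup\{j\}$. Any two of these indices have ratio at most $d+1$, and each is within $d+1$ of $l$. So (3.1) gives
$$c\,d^{1-\beta}b\le\sigma\le db\le Cd^2b_l.\tag{3.6}$$

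By (3.2), the variables $D_u-N_u+b_u$ with $u\ge3$ have nonpositive means. The $N_u$ are independent, and so are the $D_u$ within each residue class modulo $3$. Apply the Marcinkiewicz–Zygmund inequality to these four centered sums. Bound $H_j$, $D_j$ and the terms with $u\le2$ directly by (3.3). For $r>4$ we obtain
$$\|(G+\sigma)^+\|_r\le C_r\big(b+\sqrt{b\sigma}\big)\le C_r\,\sigma\,d^{-(1-\beta)/2}.$$
Since $G>0$ implies $G+\sigma>\sigma$,
$${\bf E}(G^+)^4\le\sigma^{4-r}\,{\bf E}\big((G+\sigma)^+\big)^r\le C_r\,\sigma^4d^{-r(1-\beta)/2}.$$
Take $r=32/(1-\beta)$. By (3.6), $\|G^+\|_4\le Cb_ld^{-2}$. Summing over $d$ proves the lemma. $\Box$

**Proof of Theorem 2.** Concatenate the paths of Lemma 7 at $z_j$. With (2.8) and Lemma 8, we get for $0\le i<j<l$
$$Y(i,l)-Y(i,j)-Y(j,l)\ge0,\qquad\|Y(i,l)-Y(i,j)-Y(j,l)\|_4\le Cb_j.\tag{3.7}$$
In the same way, (2.10), (2.11), (3.4) and its reflected version give
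$$X_n=Y(0,J)+Y'(0,J)+W_n,\qquad W_n\ge0,\qquad\|W_n\|_4\le Cb_J.\tag{3.8}$$

Let $i<j\le l$. Apply (3.7) at $j-1$ and at $j$, omitting a cut that falls at an endpoint. Since $Y(j-1,j)\le D_j$, we find
$$Y(i,l)=Y(i,j-1)+Y(j,l)+\xi_j,\qquad\xi_j\ge Y(j-1,j),\qquad\|\xi_j\|_4\le Cb_j.\tag{3.9}$$
The first two terms on the right do not depend on ${\cal A}_j$.

Put $s=\sum_{j\le J}b_j^2$. By (2.12), $s\asymp\sum_{k\le\log_2n}a_k^2$.

*Upper bound on the variance.* Reveal ${\cal A}_{i+1},\dots,{\cal A}_l$ in order. By (3.9), the $j$th martingale difference of $Y(i,l)$ equals that of $\xi_j$. Its $L^4$ norm is therefore at most $Cb_j$. Burkholder's inequality gives
$$\|Y(i,l)-{\bf E}Y(i,l)\|_4^2\le C\sum_{i<j\le l}b_j^2.\tag{3.10}$$
With (3.8), this yields ${\rm Var}(X_n)\le Cs$.

*Lower bound on the variance.* By (3.8) and (3.9), for each $j\le J$ we can write $X_n$ as a variable independent of ${\cal A}_j$ plus a remainder $\xi_j+W_n$. The remainder is at least $Y(j-1,j)$, and its mean is at most $C_1b_j$ for a fixed $C_1$. Let
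$$G_j=\{Y(j-1,j)\ge2C_1b_j\}.$$
By Lemma 6 and (3.1), ${\bf P}[G_j]\ge c$ for all $j\ge j_1$, where $j_1$ is fixed. The event $G_j$ depends only on ${\cal A}_j$, so
$${\rm Cov}(X_n,{\bf 1}_{G_j})={\rm Cov}(\xi_j+W_n,{\bf 1}_{G_j})\ge{\bf P}[G_j]\,(2C_1b_j-C_1b_j)\ge cb_j.$$
The events $G_j$ are independent. Bessel's inequality now gives
$${\rm Var}(X_n)\ge c\sum_{j=j_1}^Jb_j^2\ge cs$$
for large $n$. This proves (1.5).

*The limit law.* Suppose $s\to\infty$. We use a block decomposition, as Chatterjee and Dey (2013) did for thin cylinders. Let $K=\lfloor s^{1/4}\rfloor$. Divide $\{1,\dots,J\}$ into at most $K$ consecutive intervals $(i,l]$, each satisfying $\sum_{i<j\le l}b_j^2\le s/K+b_1^2$.

Let $S$ be the sum of the variables $Y(i,l)$ and $Y'(i,l)$ over these intervals. Its terms are independent. By (3.7) and (3.8),
$$\|X_n-S\|_2\le CK=o(\sqrt s).$$
Hence ${\rm Var}(S)/{\rm Var}(X_n)\to1$, and ${\rm Var}(S)\ge cs$. By (3.10), the fourth central moments of the terms of $S$ add up to at most $CK(s/K)^2=o(s^2)$. Lyapunov's theorem gives the central limit theorem for $S$, and therefore for $X_n$. $\Box$

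## 4. Proof of Theorem 3.

We keep the notation of Section 3. By (2.2), $v_J\asymp w_{2n}$.

Let $\Gamma$ be an optimal path from ${\bf 0}$ to $(0,2n)$. Call its part between the first visit to $\partial B_J$ and the last visit to $\partial B'_J$ its *middle part*. The other two parts lie in $B_J$ and $B'_J$, and cost at least $Y(0,J)$ and $Y'(0,J)$. By (3.8), the middle part of every optimal path costs at most $W_n$, and
$${\bf P}[W_n\ge Kb_J]\le C/K\qquad(K>0).\tag{4.1}$$
We show that a middle part that is too wide or too narrow costs more than this.

*Upper bound.* A middle part that leaves the levels $[-2n,4n]$ has at least $n$ downward steps. By (4.1), this has probability tending to zero. Otherwise, if $h(\Gamma)>(M+i)v_J$, the middle part crosses outward all the columns
$$[uv_J,(u+1)v_J]\times[-2n,4n],\qquad M\le u<M+i,$$
or all their mirror images.

By Lemma 4(b) and (2.4), these columns are $k_J$-blocked independently, each with probability at least a constant $c$ that does not depend on $i$. With probability at least $1-C/i$, at least $ci/2$ of them are blocked on each side. In that case the middle part costs at least $c'ib_J$. By (4.1),
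$$\limsup_{n\to\infty}{\bf P}\big[h(\Gamma)>(M+i)v_J\text{ for some optimal }\Gamma\big]\le C/i.$$

*Lower bound.* Fix $i$, and let $m=2^{-i}y_J$. By (2.2), $w(m)\ge c(i)v_J$. The middle part starts at a level at most $y_J$ and ends at a level at least $2y_J$. If $h(\Gamma)\le w(m)$, it crosses upward each of the wide boxes
$$[-w(m),w(m)]\times[y_J+um,\ y_J+(u+1)m],\qquad0\le u<2^i.$$
For large $n$ these boxes are $k_J$-blocked independently, each with probability at least $c_0/2$. With probability at least $1-C2^{-i}$, at least $c_02^i/4$ of them are blocked. In that case the middle part costs at least $c2^ib_J$. By (4.1),
$$\limsup_{n\to\infty}{\bf P}\big[h(\Gamma)\le c(i)v_J\text{ for some optimal }\Gamma\big]\le C2^{-i}.$$
Taking $i$ large in the two estimates proves (1.6). $\Box$
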